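\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Sign changes in the Piltz divisor problem]{A short proof of a theorem of Baluyot and Castillo on sign changes in the Piltz divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{11N37, 11M06}
\keywords{divisor function, Piltz divisor problem, sign changes, Riemann zeta-function, short intervals}

\begin{document}

\begin{abstract}
Let $\Delta_k(x)$, $k\geq 3$, be the error term in the Piltz divisor problem. Baluyot and Castillo deduced from the Riemann hypothesis that $[X,2X]$ contains at least $X^{\frac{1}{k(k-1)}-\varepsilon}$ disjoint intervals of length $\gg X^{1-\frac1k}(\log X)^{-k^2-2}$ on which $|\Delta_k(x)|\gg x^{\frac12-\frac1{2k}}$. We give a short proof, which shows in addition that such intervals fill a positive proportion of $[X,2X]$. It also strengthens their result under the Lindel\"of hypothesis in the same way. The first ingredient is a bound for the local oscillation of $\Delta_k$, obtained from Plancherel's theorem and a calculus inequality. The second is a comparison of $\Delta_k$ with one fixed trigonometric polynomial. Neither a fourth moment estimate nor Tong's mean square formula is needed.
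\end{abstract}

\maketitle

\section{Introduction and results}

Write $d_k(n)$ for the coefficient of $n^{-s}$ in $\zeta^k(s)$, the $k$th power of the Riemann zeta-function. The error term in the Piltz divisor problem is
\begin{equation}\label{deltadef}
\Delta_k(x):=\sum_{n\leq x}d_k(n)-\operatorname*{Res}_{s=1}\left(\frac{\zeta^k(s)x^s}{s}\right).
\end{equation}
By a theorem of Tong~\cite{tongI} from 1955, the gaps between the sign changes of $\Delta_k$ in $[X,2X]$ are $O(X^{1-\frac1k})$. How close is this bound to the truth?

For $k=2$, Heath-Brown and Tsang~\cite{hbtsang} covered a positive proportion of $[X,2X]$ by intervals of length $\gg\sqrt X(\log X)^{-5}$ that are free of sign changes. For $k=3$, Cao, Tanigawa, and Zhai found intervals without sign changes of length $X^{\frac12-\varepsilon}$, and of length $X^{\frac23-\varepsilon}$ under the Lindel\"of hypothesis (LH); see the accounts in \cite[\S 1]{BC} and \cite[\S 3.2]{zhai}. Baluyot and Castillo~\cite{BC} treated every $k\geq3$, and showed under the Riemann hypothesis (RH) that Tong's bound is too large by at most a power of $\log X$. Our purpose is to give a simpler proof of their theorem, in the following stronger form. Put
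\begin{equation}\label{Ckdef}
C_k:=\frac1\pi\Bigg(\frac1{2k}\sum_{n=1}^\infty\frac{d_k^2(n)}{n^{1+\frac1k}}\Bigg)^{1/2}.
\end{equation}

\begin{thm}\label{thm:RH}
Suppose that RH is true. Given an integer $k\geq3$ and a number $A$ with $0<A<C_k$, there are $c,X_0>0$, depending only on $k$ and $A$, with the following property. If $X\geq X_0$ and
\[
0<H\leq cX^{1-\frac1k}(\log X)^{-k^2-2},
\]
then $[X,2X]$ contains at least $cX/H$ disjoint closed intervals of length $H$, on each of which $\Delta_k(x)$ has constant sign and $|\Delta_k(x)|>Ax^{\frac12-\frac1{2k}}$.
\end{thm}

The main theorem of Baluyot and Castillo \cite[Theorem~1.1]{BC} gives, for small $\varepsilon>0$ and large $X$, at least $X^{\frac1{k(k-1)}-\varepsilon}$ such intervals, with $A=\frac12C_k-\varepsilon$ and $H=c_0\varepsilon X^{1-\frac1k}(\log X)^{-k^2-2}$, where $c_0$ depends only on $k$. To recover it, apply Theorem~\ref{thm:RH} with $A=\frac12C_k$ and take $c_0=c$. We then obtain at least $X^{\frac1k}(\log X)^{k^2+2}$ intervals, so their sharper result for $k=3$ \cite[Theorem~1.8]{BC} follows as well. Apart from the constant, the count $cX/H$ is clearly optimal.

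The same argument applies under LH, and gives a result that contains \cite[Theorem~1.2]{BC}.

\begin{thm}\label{thm:LH}
Suppose that LH is true, and let $\xi>0$. Then the conclusion of Theorem~\ref{thm:RH} holds for $0<H\leq X^{1-\frac1k-\xi}$, with $X_0$ now depending also on $\xi$.
\end{thm}

As in \cite{hbtsang} and \cite{BC}, we look for points at which the size of $\Delta_k$ exceeds its local oscillation. It is convenient to work with
\[
f(y):=y^{-\frac{k-1}2}\Delta_k(y^k)
\qquad\text{and}\qquad
\omega(y;h):=\sup_{u,v\in(y-h,\,y+h)}|f(u)-f(v)|
\]
for $y$ in the interval $J:=[(4X/3)^{1/k},(5X/3)^{1/k}]$.

The use of Plancherel's theorem to study error terms in short intervals goes back to Selberg~\cite{selberg}. Milinovich and Turnage-Butterbaugh~\cite{MT} combined it with moment bounds for $L$-functions. To reach the oscillation from this starting point, Baluyot and Castillo pass from multiplicative to additive increments by a lemma of Saffari and Vaughan, and then insert the supremum by the binary expansion argument of \cite{hbtsang}. We replace both steps by Lemma~\ref{lem:sobolev}, a variant of the Sobolev-type inequality in Gallagher's proof of the large sieve~\cite{gallagher}. Set
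\begin{equation}\label{Mdef}
M=M(X):=\max_{1\leq T\leq X}\frac1T\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt.
\end{equation}

\begin{thm}\label{thm:osc}
Suppose that LH is true, and let $k\geq3$. For large $X$ and $0<h\leq1$,
\[
\frac1{|J|}\int_J\omega(y;h)^2\,dy\ll_k hM(\log X)^2+X^{-1/k}.
\]
\end{thm}

Under LH we have $1\ll M\ll X^\varepsilon$. Harper~\cite{harper}, sharpening work of Soundararajan~\cite{sound}, showed that under RH
\begin{equation}\label{harper}
\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt\ll_kT(\log T)^{k^2}\qquad(T\geq2),
\end{equation}
so that $M\ll(\log X)^{k^2}$. This bound is also an input in \cite{BC}. It is the only result we quote that is not textbook material.

In \cite{BC}, large values of $\Delta_k$ come from Tong's asymptotic formula for the mean square~\cite{tong}, and they are counted by means of a fourth moment estimate. That estimate is the longest part of the proof. It rests on a truncated Vorono\"i formula, Riesz--Thorin interpolation, the Erd\H{o}s--Tur\'an inequality, and van der Corput's method. Its role is to prevent the mean square from being concentrated on a small set. No such concentration can occur for a bounded function, so we look instead for large values of a fixed partial sum of the Vorono\"i series of $f$.

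Mean square approximation by these partial sums is due to Heath-Brown~\cite{heathbrown} for $k=2,3$, who used it to study the distribution of $\Delta_k$, and to Lester~\cite[Proposition~2.2]{lester} for all $k\geq3$ under LH. We borrow this idea but do not need their results. Once the oscillation of $f$ is known to be small, it suffices to understand smooth averages of $f$, and these are easy to compute. Put
\[
a_n:=\frac{d_k(n)}{\pi\sqrt k\,n^{\frac12+\frac1{2k}}},\qquad
\lambda_n:=2\pi kn^{1/k},\qquad
\theta:=\frac{(k-3)\pi}4,
\]
so that $C_k^2=\frac12\sum_n a_n^2$. Fix a smooth even function $\phi\geq0$ with compact support in $(-1,1)$ and integral $1$, and let $\widehat\phi(r):=\int\phi(v)\cos(rv)\,dv$.

\begin{thm}\label{thm:voronoi}
Let $k\geq3$, $y\geq2$, and $0<h\leq1$. Then, unconditionally,
\[
\int_{-1}^1 f(y+hv)\phi(v)\,dv=\sum_{n=1}^\infty a_n\widehat\phi(h\lambda_n)\cos(\lambda_ny+\theta)+O_{k,\phi}\big(h^{1-k}y^{-1/2}\big).
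\]
\end{thm}

Formulas of this kind are classical, as is the device of replacing a product of gamma factors by a single one (see, for instance, Chandrasekharan and Narasimhan~\cite{CN}). We include a complete proof.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:lemmas} contains three elementary lemmas. Theorems~\ref{thm:osc} and \ref{thm:voronoi} are proved in Sections~\ref{sec:osc} and \ref{sec:voronoi}. Theorems~\ref{thm:RH} and \ref{thm:LH} are deduced from them in Section~\ref{sec:main}.

\section{Notations and conventions}\label{sec:notation}

Throughout, the integer $k\geq3$ is fixed, $X$ is large, and $Y:=X^{1/k}$. We write $|S|$ for the Lebesgue measure of a set $S$, and
\[
\|g\|:=\bigg(\frac1{|J|}\int_J|g(y)|^2\,dy\bigg)^{1/2}.
\]
Note that $|J|\asymp Y$, and that $X\leq u^k\leq2X$ whenever $u$ is within distance $1$ of $J$. Our suprema over $(y-h,y+h)$ are lower semicontinuous in $y$, and hence measurable.

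The symbol $\int_{(\sigma)}$ denotes an integral taken upward along the line with real part $\sigma$. An estimate containing $\varepsilon$ is asserted for every fixed $\varepsilon>0$. Implied constants may depend on $k$, $\phi$, and $\varepsilon$, and in Section~\ref{sec:main} also on $A$.

\section{Lemmata}\label{sec:lemmas}

The first lemma is the usual consequence of Perron's formula.

\begin{lem}\label{lem:perron}
Suppose that LH is true. If $X\leq x\leq2X$, then
\[
\Delta_k(x)=\frac1{2\pi}\int_{-X}^X\frac{\zeta^k(\frac12+it)}{\frac12+it}\,x^{\frac12+it}\,dt+O(X^\varepsilon).
\]
\end{lem}

\begin{proof}
Let $\sigma=1+1/\log X$. By the truncated Perron formula \cite[\S 17]{davenport}, the sum $\sum_{n\leq x}d_k(n)$ differs from $\frac1{2\pi i}\int_{\sigma-iX}^{\sigma+iX}\zeta^k(s)x^ss^{-1}\,ds$ by
\[
\ll\sum_{n=1}^\infty\frac{d_k(n)(x/n)^\sigma}{1+X|\log(x/n)|}
\ll\zeta^k(\sigma)+\sum_{x/2<n<2x}\frac{d_k(n)}{1+|x-n|}\ll X^\varepsilon.
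\]
Move the path to $\operatorname{Re}s=\frac12$. The pole at $s=1$ gives the residue in \eqref{deltadef}. On the horizontal segments we have $x^s/s\ll1$, and $\zeta^k(s)\ll X^\varepsilon$ by LH \cite[\S 13.1]{titchmarsh}.
\end{proof}

The next lemma handles the supremum in the definition of $\omega$.

\begin{lem}\label{lem:sobolev}
If $g$ is real-valued and continuously differentiable on an interval $I$, and $u,v\in I$, then
\[
|g(u)-g(v)|^2\leq4\int_I|gg'|.
\]
\end{lem}

\begin{proof}
For real $p\geq q$ we have $(p-q)^2\leq2(p|p|-q|q|)$, as one sees by considering the cases $pq\geq0$ and $pq<0$. Apply this to the numbers $g(u)$ and $g(v)$, and use $(g|g|)'=2|g|g'$.
\end{proof}

Finally, we need a crude mean value estimate.

\begin{lem}\label{lem:mean}
If the $b_n$ are real and $B:=\sum_nn|b_n|$ is finite, then
\[
\bigg\|\sum_{n=1}^\infty b_n\cos(\lambda_ny+\theta)\bigg\|^2=\frac12\sum_{n=1}^\infty b_n^2+O\bigg(\frac{B^2}Y\bigg).
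\]
\end{lem}

\begin{proof}
We have $\lambda_m+\lambda_n\geq1$, and the mean value theorem gives $|\lambda_m-\lambda_n|\geq1/(mn)$ for $m\neq n$. Hence the average of $\cos(\lambda_my+\theta)\cos(\lambda_ny+\theta)$ over $J$ is $\frac12\mathbf 1_{m=n}+O(mn/Y)$. Multiply by $b_mb_n$ and sum.
\end{proof}

\section{The mean square of the oscillation}\label{sec:osc}

Here we prove Theorem~\ref{thm:osc}. Partition $[-X,X]$ into the $O(\log X)$ sets
\[
D_j:=\{t\in[-X,X]:2^j\leq1+|t|<2^{j+1}\},\qquad 1\leq 2^j\leq X+1.
\]
Since $k\geq3$, Lemma~\ref{lem:perron} shows for $X\leq y^k\leq2X$ that
\begin{equation}\label{dyadic}
f(y)=\sum_jg_j(y)+O(Y^{-1/2}),\qquad
g_j(y):=\frac1{2\pi}\int_{D_j}\frac{\zeta^k(\frac12+it)}{\frac12+it}\,y^{\frac12+ikt}\,dt.
\end{equation}
Each $g_j$ is smooth on $(0,\infty)$, and it is real-valued because $D_j=-D_j$. Plancherel's theorem in the variable $\log y$, together with \eqref{Mdef}, gives
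\begin{align*}
\int_0^\infty\frac{g_j(y)^2}{y^2}\,dy
&=\frac1{2\pi k}\int_{D_j}\frac{|\zeta(\frac12+it)|^{2k}}{|\frac12+it|^2}\,dt\ll2^{-j}M,\\
\int_0^\infty g_j'(y)^2\,dy
&=\frac1{2\pi k}\int_{D_j}\frac{|\frac12+ikt|^2}{|\frac12+it|^2}\,|\zeta(\tfrac12+it)|^{2k}\,dt\ll2^jM.
\end{align*}
By the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{block}
\frac1Y\int_Y^{2Y}|g_jg_j'|\ll M
\end{equation}
uniformly in $j$. On the other hand, \eqref{dyadic}, the Cauchy--Schwarz inequality for the sum over $j$, and Lemma~\ref{lem:sobolev} show for $y\in J$ that
\[
\omega(y;h)^2\ll(\log X)\sum_j\int_{y-h}^{y+h}|g_jg_j'|+\frac1Y.
\]
Average this over $y\in J$. By Fubini's theorem and \eqref{block}, each of the $O(\log X)$ integrals has average $O(hM)$. Theorem~\ref{thm:osc} follows.\qed

\section{Smooth averages of the error term}\label{sec:voronoi}

We turn to Theorem~\ref{thm:voronoi}. The function
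\[
\Psi(w):=\int_{-1}^1(y+hv)^{-w}\phi(v)\,dv
\]
is entire. For any fixed integer $m\geq 0$, estimating trivially or integrating by parts $m$ times gives
\begin{equation}\label{Psibound}
\Psi(w)\ll_m y^{-\operatorname{Re}w}\big(1+h|w|/y\big)^{-m}
\end{equation}
in any fixed vertical strip. In this section $s$ and $w$ are related by $w=\frac{k-1}2-ks$.

Averaging Perron's formula against $\phi$, we find that
\[
\int_{-1}^1(y+hv)^{-\frac{k-1}2}\sum_{n\leq(y+hv)^k}d_k(n)\,\phi(v)\,dv
=\frac1{2\pi i}\int_{(2)}\frac{\zeta^k(s)}s\Psi(w)\,ds.
\]
Since $\zeta(s)$ grows polynomially in vertical strips, \eqref{Psibound} allows us to move the line to $\operatorname{Re}s=-\frac12$, where $\operatorname{Re}w=k-\frac12$. The pole at $s=1$ gives the corresponding average of the residue in \eqref{deltadef}, and the pole at $s=0$ gives $O(y^{-1})$. We insert the functional equation $\zeta(s)=\chi(s)\zeta(1-s)$ and expand $\zeta^k(1-s)$ in its absolutely convergent Dirichlet series. The result is
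\begin{equation}\label{dual}
\int_{-1}^1f(y+hv)\phi(v)\,dv
=\sum_{n=1}^\infty\frac{d_k(n)}{2\pi i}\int_{(-\frac12)}\frac{\chi^k(s)}s\,n^{s-1}\Psi(w)\,ds+O(y^{-1}).
\end{equation}

For $s=-\frac12+it$ with $t\geq1$, Stirling's formula gives (compare \cite[\S 4.12]{titchmarsh})
\begin{align*}
\chi(s)&=\Big(\frac t{2\pi}\Big)^{\frac12-s}e^{i(t+\frac\pi4)}\big(1+O(t^{-1})\big),\\
\Gamma(w)\cos\Big(\frac{\pi w}2+\theta\Big)&=\sqrt{\frac\pi2}\,(kt)^{w-\frac12}e^{i(kt+\frac\pi4+\theta)}\big(1+O(t^{-1})\big).
\end{align*}
Consequently
\begin{equation}\label{stirling}
\frac{\chi^k(s)}s=\frac{\sqrt k}\pi(2\pi k)^{-w}\,\Gamma(w)\cos\Big(\frac{\pi w}2+\theta\Big)+O\big(|w|^{k-2}\big),
\end{equation}
because the left side and the main term on the right are both equal to
\[
\frac1{2\pi}\Big(\frac t{2\pi}\Big)^{w-\frac12}e^{i(kt+\frac{(k-2)\pi}4)}\big(1+O(t^{-1})\big).
\]
Formula \eqref{stirling} extends to $t\leq-1$ by conjugation, and it is trivial for $|t|\leq1$. By \eqref{Psibound} with $m=k$, its error term contributes to \eqref{dual} an amount
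\[
\ll\zeta^k(\tfrac32)\,y^{\frac12-k}(y/h)^{k-1}\ll h^{1-k}y^{-1/2}.
\]
Since $n^{s-1}=n^{-\frac12-\frac1{2k}}n^{-w/k}$, its main term contributes
\begin{equation}\label{mainterm}
\sum_{n=1}^\infty\frac{a_n}{2\pi i}\int_{(k-\frac12)}\Gamma(w)\cos\Big(\frac{\pi w}2+\theta\Big)\lambda_n^{-w}\Psi(w)\,dw.
\end{equation}

The Mellin integral for the exponential function shows that, for $\operatorname{Re}z>0$,
\[
\frac1{2\pi i}\int_{(k-\frac12)}\Gamma(w)z^{-w}\Psi(w)\,dw=\int_{-1}^1e^{-z(y+hv)}\phi(v)\,dv.
\]
We have $\Gamma(w)z^{-w}\ll|w|^{k-1}$ on this line, uniformly for $|z|=\lambda_n$ and $|\arg z|\leq\frac\pi2$. By \eqref{Psibound} and dominated convergence, the identity therefore persists at $z=\mp i\lambda_n$. At these points $z^{-w}=\lambda_n^{-w}e^{\pm i\pi w/2}$, and the right side is $\widehat\phi(h\lambda_n)e^{\pm i\lambda_ny}$. Multiplying the two identities by $\frac12e^{\pm i\theta}$ and adding, we see that the $n$th term of \eqref{mainterm} is $a_n\widehat\phi(h\lambda_n)\cos(\lambda_ny+\theta)$. Theorem~\ref{thm:voronoi} follows.\qed

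\section{Intervals without sign changes}\label{sec:main}

We prove Theorems~\ref{thm:RH} and \ref{thm:LH} together. Since RH implies LH \cite[\S 14.2]{titchmarsh}, we may use LH in both cases.

Let $\delta:=(C_k-A)/4$, and fix $N\geq1$ with $\frac12\sum_{n>N}a_n^2\leq\delta^2$. Define
\[
Q(y):=\sum_{n\leq N}a_n\cos(\lambda_ny+\theta)
\qquad\text{and}\qquad K:=\sum_{n\leq N}a_n.
\]
Then $|Q|\leq K$, and $K$ depends only on $k$ and $A$. Lemma~\ref{lem:mean} gives
\begin{equation}\label{Qlarge}
\|Q\|\geq C_k-\delta+o(1)\qquad(X\to\infty).
\end{equation}
By Theorem~\ref{thm:osc}, there is a constant $c_1=c_1(k,A)>0$ such that, with
\begin{equation}\label{hdef}
h:=\frac{c_1}{M(\log X)^2},
\end{equation}
we have $\|\omega(\,\cdot\,;h)\|\leq\delta$ for large $X$. Since $1\ll M\ll X^\varepsilon$, we also have $h\to0$ and $h^{-1}\ll Y^\varepsilon$.

We first show that $f$ is usually close to $Q(y)$ on the whole of $(y-h,y+h)$. Let $P(y)$ denote the series in Theorem~\ref{thm:voronoi}. The coefficients of $P-Q$ are
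\[
b_n=a_n\big(\widehat\phi(h\lambda_n)-\mathbf 1_{n\leq N}\big).
\]
As $|\widehat\phi|\leq1$ and $\widehat\phi(h\lambda_n)\to1$ for each $n\leq N$, we have $\frac12\sum b_n^2\leq\delta^2+o(1)$. As $a_n\ll1$ and $\widehat\phi(h\lambda_n)\ll(h\lambda_n)^{-3k}\ll h^{-3k}n^{-3}$, we have $\sum n|b_n|\ll Y^\varepsilon$. Lemma~\ref{lem:mean} thus gives $\|P-Q\|\leq\delta+o(1)$. Now any value of $f$ on $(y-h,y+h)$ differs from the average $\int f(y+hv)\phi(v)\,dv$ by at most $\omega(y;h)$. Hence, by Theorem~\ref{thm:voronoi},
\[
E(y):=\sup_{|u-y|<h}|f(u)-Q(y)|\leq\omega(y;h)+|P(y)-Q(y)|+o(1)
\]
uniformly for $y\in J$, and so
\begin{equation}\label{Esmall}
\|E\|\leq2\delta+o(1).
\end{equation}

Next, consider the set
\[
\mathcal S:=\{y\in J:|Q(y)|>A+E(y)\}.
\]
If $y\in\mathcal S$ and $|u-y|<h$, then $f(u)$ has the sign of $Q(y)$, and $|f(u)|>A$. At every point of $J$ we have $|Q|\leq A+E+K\mathbf 1_{\mathcal S}$. Taking norms and using \eqref{Qlarge} and \eqref{Esmall}, we obtain
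\[
C_k-\delta\leq A+2\delta+K\big(|\mathcal S|/|J|\big)^{1/2}+o(1).
\]
Since $C_k-A=4\delta$, this shows that $|\mathcal S|\gg Y$ for large $X$.

It remains to return to the variable $x$. The set $\mathcal S':=\{y^k:y\in\mathcal S\}$ has measure at least $kY^{k-1}|\mathcal S|\gg X$. Suppose that
\begin{equation}\label{Hrange}
0<H\leq hX^{1-\frac1k}.
\end{equation}
For $y\in\mathcal S$ we have $X\leq y^k<y^k+H<(y+h)^k\leq2X$. Therefore $\Delta_k(x)$ has constant sign on $[y^k,y^k+H]$, and $|\Delta_k(x)|>Ax^{\frac12-\frac1{2k}}$ there. Choose a maximal collection of points of $\mathcal S'$ whose mutual distances exceed $H$. Every point of $\mathcal S'$ lies within $H$ of a chosen point, so at least $|\mathcal S'|/(2H)\gg X/H$ points are chosen. They are the left endpoints of disjoint intervals of the required kind.

Under RH, \eqref{harper} and \eqref{hdef} give $h\gg(\log X)^{-k^2-2}$. Thus \eqref{Hrange} covers the range of $H$ in Theorem~\ref{thm:RH} if $c$ is small enough, and that theorem follows. Under LH we have $h\geq X^{-\xi}$ for large $X$, and Theorem~\ref{thm:LH} follows.\qed

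\end{document}
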